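\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\Gr{\mathrm{Gr}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\q{/\!/}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Very ampleness on torus quotients]{Polymatroids, matrix identities and very ampleness on torus quotients of flag spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

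\begin{abstract}
Let $F\q T$ be a G.I.T. quotient of a flag manifold of $\SL(n,\C)$ by the maximal torus. Howard proved that the invariants of lowest degree generate an ample line bundle $M$ on $F\q T$, and asked for the least very ample power of $M$.

We answer this exactly for all Grassmannians and all linearizations, that is, for all moduli spaces of weighted points in projective space. Suppose the lowest invariants have Pl\"ucker degree $\ell\ge3$. Then they separate the points of $F\q T$, and $M^{\otimes N}$ is very ample if and only if $2N\ell\ge r$, where $r$ is the largest number of stable summands of a polystable configuration. For arbitrary flag manifolds, $M^{\otimes2}$ always separates points, and the least power that is very ample on all the quotients for $\SL(n,\C)$ is $n/6+O(1)$. The obstruction in both cases is the Amitsur--Levitzki identity. It follows that no constant bounds the degrees of the generators of the rings of invariants.
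\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The quotients $F\q T$ of flag manifolds by a maximal torus are known as weight varieties. When $F$ is the Grassmannian $\Gr_k(\C^n)$ they are the moduli spaces of $n$ weighted points in $\CP^{k-1}$, and their coordinate rings are the classical rings of projective invariants. For points on a line, Kempe \cite{Kempe} showed that the invariants of lowest degree generate the ring, and the relations were found in \cite{HMSV}. Kempe's theorem already fails for six points in the plane, where the lowest invariants define a double cover of $\CP^4$ (see \cite{DO}).

Howard \cite{Howard} proved that, on any weight variety of $\SL(n,\C)$, the lowest invariants have no common zero. They are therefore the sections of a globally generated ample line bundle $M$. He left open the problem of computing the least $N$ for which $M^{\otimes N}$ is very ample. Howard and McAllister \cite{HM} showed that the ring is generated in degrees below its Krull dimension, which gives $N=O(n^2)$. In the other direction, Nayek and Saha \cite{NS} showed that $M$ is not projectively normal for $2k$ points of weight one in $\CP^{k-1}$, $k\geq 3$, and asked whether $M^{\otimes 2}$ is.

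Theorem \ref{thm:grass} solves Howard's problem for every Grassmannian and every weight. For example, take $n$ points of weight one in $\CP^{k-1}$, with $k$ dividing $n$ and $n\ge3k$. The lowest invariants always separate the points of the moduli space, and they embed it if and only if
\[ 2n\ge k^2 . \]
Theorem \ref{thm:flag} treats all flag manifolds at once, and finds the optimal uniform exponent up to an additive constant.

The proofs rest on two facts.
\begin{itemize}
\item The lowest invariants of a flag are the coefficients of a single determinant. A combinatorial argument with a polymatroid shows that this determinant recovers the flag up to the torus, also to first order (Theorem \ref{thm:recon}).
\item At a flag which splits into stable summands, the remaining tangent directions of $F\q T$ are indexed by oriented cycles of summands. The invariants detect these cycles through traces of products of matrices, so very ampleness becomes a question about polynomial identities (Proposition \ref{prop:criterion}).
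\end{itemize}

\begin{remark}
The determinant in question is the Grassmann tensor of Hartley and Schaffalitzky \cite{HS}; see also \cite{IMU,OT}. Their reconstruction theorem concerns generic subspaces. The subspaces that come from flags are far from generic, and we need to recover every one of them. Theorem \ref{thm:recon} is also related to Loewy's theorem on principal minors \cite{Loewy}. The idea of factoring second derivatives of the determinant appears, for principal minors, in the work of Al Ahmadieh and Vinzant \cite{AV,AlA}. The description of the singularities by cycles is the usual one for quiver quotients \cite{LP}.
\end{remark}

The same results give lower bounds for the degrees of generators. For $2k$ points in $\CP^{k-1}$ a generator of degree at least $k/4$ is needed, and the question of Nayek and Saha has a negative answer for $k\ge9$. We also give examples in which $M$ is very ample but not projectively normal.

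\section{The quotient $F\q T$ and the main theorems}

\subsection{The ring of invariants}

Let $T$ be the diagonal torus of $\GL(n,\C)$. Scalars act trivially on flags, so this gives the same quotients as the torus of $\SL(n,\C)$. Fix a nonzero integer vector $\lambda=(\lambda_1\ge\dots\ge\lambda_n=0)$, and an integer vector $\mu$ in the convex hull of the permutations of $\lambda$. These are exactly the pairs for which the weight space $V_\lambda[\mu]$ is nonzero. We write $\mu(I)=\sum_{i\in I}\mu_i$, and put
\[ \ell=\lambda_1,\qquad k_j=\#\{i\mid \lambda_i\ge j\}\quad(1\le j\le \ell). \]
Let $F$ be the manifold of flags $x=(x_1\supseteq\dots\supseteq x_\ell)$ in $\C^n$ with $\dim x_j=k_j$, and let $L_\lambda=\bigotimes_j\det x_j^*$. The sections of $L_\lambda^{\otimes N}$ are spanned by products of Pl\"ucker coordinates, with $N$ factors for each $x_j$. Let $R_N$ be the span of the products in which each index $i$ occurs $N\mu_i$ times. Then
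\[ R=\bigoplus_{N\ge0}R_N,\qquad Y=F\q T=\Proj R . \]
By \cite{Howard}, $L_\lambda$ descends to a globally generated ample line bundle $M$ on $Y$, with $\Gamma(Y,M^{\otimes N})=R_N$. Let $\phi_N:Y\to\mathbb{P}(R_N^*)$ be the associated map. Replacing $(\lambda,\mu)$ by $(N\lambda,N\mu)$ leaves $Y$ unchanged, and replaces $M$ by $M^{\otimes N}$ and $\ell$ by $N\ell$.

\subsection{Statement of the results}

If $\lambda=\ell\varpi_k$, then $F=\Gr_k(\C^n)$ and $R$ is the ring of invariants of $n$ points in $\CP^{k-1}$ with weights $\mu_i$, where $\sum\mu_i=k\ell$. An index with $\mu_i=0$ occurs in no factor of an invariant monomial, and an index with $\mu_i=\ell$ occurs in every factor. Such indices can be removed without changing $R$.

\begin{theorem}[Main Theorem]\label{thm:grass}
Let $\lambda=\ell\varpi_k$ and $0<\mu_i<\ell$ for all $i$. Let $r$ be the largest number of parts in a partition of $\{1,\dots,n\}$ into nonempty sets $I$ with $\mu(I)$ divisible by $\ell$. If $N\ell\ge3$, then:
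\begin{enumerate}
\item $\phi_N$ is injective, and is an embedding on the stable locus;
\item $M^{\otimes N}$ is very ample if and only if $2N\ell\ge r$.
\end{enumerate}
If $\ell=2$, then $M$ is very ample if and only if $k\le2$. Thus the least $N$ for which $M^{\otimes N}$ is very ample is
\[ N=\lceil r/2\ell\rceil , \]
except when $\ell=2$ and $k\in\{3,4\}$, in which case it is $2$.
\end{theorem}

For $n=k\ell$ points of weight one we have $r=k$, which gives the example in the introduction.

\begin{theorem}\label{thm:flag}
There is an absolute constant $C$ such that the following hold for all $n$.
\begin{enumerate}
\item For all $(\lambda,\mu)$ and all $N\ge2$, the map $\phi_N$ is injective, and is an embedding on the stable locus.
\item For all $(\lambda,\mu)$, the bundle $M^{\otimes N}$ is very ample if $N\ge\max(2,n/3)$, and also if $N\ge n/6+C$.
\item Let $n\ge 9$, $u=\lfloor n/3\rfloor$, $\lambda=\varpi_u+\varpi_{n-u}$ and $\mu=(1,\dots,1)$. Then $M^{\otimes N}$ is not very ample for $N\le(n-3)/6$.
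\end{enumerate}
Hence the least $N$ for which $M^{\otimes N}$ is very ample on all weight varieties of $\SL(n,\C)$ is $n/6+O(1)$.
\end{theorem}

Both theorems are proved in \S\ref{sec:proofs}. For flag manifolds other than Grassmannians we do not determine the exact exponent for each individual pair $(\lambda,\mu)$.

\section{Polymatroids and determinants}

\subsection{Systems of subspaces}

\begin{definition}
A \emph{system} consists of a finite set $S$, finite-dimensional vector spaces $E_i$ and integers $\mu_i\ge0$ for $i\in S$, and a subspace $U$ of $E=\bigoplus E_i$ of dimension $d=\mu(S)$. For $I\subset S$ let $\pr_I$ be the projection of $E$ onto $\bigoplus_{i\in I}E_i$, and put
\[ \rho(I)=\dim\pr_IU,\qquad \delta(I)=\rho(I)-\mu(I). \]
The system is \emph{semistable} if $\delta\ge0$, and \emph{stable} if $\delta(I)>0$ for all $I\ne\emptyset,S$. A set $I$ is \emph{tight} if $\delta(I)=0$.
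\end{definition}

The function $\rho$ is the rank function of a polymatroid, so $\delta$ is submodular. In a stable system with $|S|\ge2$, every $\mu_i$ is positive, because $\mu_i\ge\delta(S\setminus\{i\})$.

Choose a linear map $X:\C^d\to E$ with image $U$. Let $B_i:E_i\to\C^{\mu_i}$ be matrices of indeterminates, and let $B=\bigoplus B_i:E\to\C^d$. The \emph{determinant of the system} is the polynomial
\[ c_U(B)=\det(BX). \]
It is well defined up to a scalar, and is linear in each row of $B$. The first half of the next lemma is a form of Rado's theorem \cite{Rado}.

\begin{lemma}\label{lem:rado}
We have $c_U\ne0$ if and only if $U$ is semistable. If $U$ is stable and $d>0$, then $c_U$ is irreducible.
\end{lemma}

\begin{proof}
If $\delta(I)<0$, the rows of $BX$ belonging to $I$ are linearly dependent. Suppose that $\delta\ge0$, and let $b$ be the dimension of the space of all $B$. We have $c_U(B)=0$ exactly when $Bv=0$ for some nonzero $v\in U$. For $I\ne S$, consider the pairs $([v],B)$ with $Bv=0$ and $\{i\mid v_i=0\}=I$. If there are any, they form a vector bundle over an open subset of $\mathbb{P}(U\cap\ker\pr_I)$. Its total space has dimension
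\[ (d-\rho(I)-1)+b-\mu(S\setminus I)=b-1-\delta(I). \]
This is less than $b$, so $c_U\ne0$. If $U$ is stable, only $I=\emptyset$ can contribute a hypersurface. Then the zero set of $c_U$ is irreducible. Being multilinear, $c_U$ has no repeated factor.
\end{proof}

Let $I$ be a tight set of a semistable system. Then $U'=\pr_IU$ and $U''=U\cap\ker\pr_I$ are systems on $I$ and $S\setminus I$. Their functions $\delta$ are $J\mapsto\delta(J)$ and $J\mapsto\delta(I\cup J)$. In a suitable basis of $U$ the matrix $BX$ is block triangular, so $c_U=c_{U'}c_{U''}$. Repeating this gives the following.

\begin{lemma}\label{lem:chain}
Let $\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_g=S$ be a maximal chain of tight sets of a semistable system. Then $c_U$ is a product of determinants of stable systems, one on each set $I_s\setminus I_{s-1}$. \qed
\end{lemma}

\subsection{The system of a flag}

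Let $W=\C^\ell$, with basis $w_1,\dots,w_\ell$. Take $S=\{1,\dots,n\}$ and $E=\C^n\otimes W$, with $E_i=e_i\otimes W$. To a flag $x\in F$ we attach the system
\[ U_x=\bigoplus_{j=1}^{\ell}x_j\otimes w_j . \]
The map $x\mapsto U_x$ is injective and $T$-equivariant. The Pl\"ucker coordinates of $U_x$ that do not vanish identically are, up to sign, the products of one Pl\"ucker coordinate of each $x_j$. The Cauchy--Binet formula therefore shows that
\begin{equation}\label{eq:span}
\text{the functions $x\mapsto c_{U_x}(B)$ span $R_1$ as $B$ varies.}
\end{equation}
Passing to $(N\lambda,N\mu)$ multiplies $\delta$ by $N$. So by Lemma \ref{lem:rado}, the flag $x$ is semistable if and only if $U_x$ is.

Call $x$ \emph{polystable} if $S$ is partitioned into \emph{blocks} $S_s$ such that $U_x=\bigoplus U_s$, where $U_s$ is a stable system on $S_s$. Then $x$ is a direct sum of flags in the spaces $V_s=\C^{S_s}$. Its stabilizer $T_x$ consists of the elements of $T$ that are constant on the blocks.

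If $I$ is tight for a semistable flag $x$, then $U'\oplus U''$ is the limit of $U_x$ under a one-parameter subgroup of $T$. Hence every point of $Y$ is the image of a polystable flag. Conversely, if the limit of $U_x$ under a one-parameter subgroup is semistable, then the sublevel sets of its weights are tight. For polystable $x$ they are unions of blocks, so the subgroup fixes $x$. By the Hilbert--Mumford criterion, polystable flags have closed orbits in $F^{ss}$. The stable flags are those with a single block.

\section{Recovering a system from its determinant}

\begin{definition}
In a stable system, a set $I$ is \emph{critical} if $\delta(I)=1$, and \emph{cocritical} if its complement is critical. A stable system is \emph{admissible} if it has no critical set, or if all the values of $\rho$ are divisible by one integer $q\ge3$.
\end{definition}

The torus $(\C^*)^S$ acts on $E$ by scaling the summands.

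\begin{theorem}\label{thm:recon}
Let $U$ be an admissible system, with matrix $X$. Let $K$ be $\C$ or $\C[\epsilon]/(\epsilon^2)$, and let $X'$ be a matrix of the same size over $K$. In the second case assume that $X'\equiv X \pmod\epsilon$. If $\det(BX')=\kappa\det(BX)$ for some $\kappa\in K^*$, then
\[ X'=tXg\qquad\text{for some } t\in(K^*)^S,\ g\in\GL(d,K). \]
In the second case $t$ and $g$ may be taken congruent to $1$ modulo $\epsilon$.
\end{theorem}

We will merge two elements of $S$ at a time. The main tool is the matrix of rational functions
\[ G=X(BX)^{-1}, \]
with blocks $G_{ij}:\C^{\mu_j}\to E_i$. For any $\Delta:E\to\C^d$, block diagonal or not, we have
\begin{equation}\label{eq:green}
\det((B+\Delta)X)=c_U(B)\det(1+\Delta G).
\end{equation}
The matrix $P_{ij}=c_UG_{ij}$ has polynomial entries. For $i\ne j$, let $\mathcal C_{ij}$ be the family of critical sets that contain $i$ but not $j$. Let $Z_{ij}$ be the set of elements that lie in some, but not all, members of $\mathcal C_{ij}$.

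\begin{lemma}\label{lem:gcd}
Let $U$ be stable and $i\ne j$. Then $P_{ij}\ne0$, and a common factor of the entries of $P_{ij}$ involves only the matrices $B_l$ with $l\in Z_{ij}$.
\end{lemma}

\begin{proof}
Let $y\in E_i^*$ be a row of new indeterminates, and fix a row $a$ of $B_j$. By Cramer's rule, the entry of $yP_{ij}$ in position $a$ is the determinant of $BX$ with the row $a$ replaced by $yX$. Up to sign, this is the determinant $c'$ of the system obtained by raising $\mu_i$ by one and lowering $\mu_j$ by one. The new system is semistable, so $c'\ne0$. Its tight sets are $\emptyset$, $S$ and the members of $\mathcal C_{ij}$.

Let $f$ be an irreducible common factor of the entries of $P_{ij}$. Then $f$ divides $c'$ and does not involve $y$. It does not involve the row $a$ either. Since $a$ was arbitrary, it does not involve $B_j$.

By Lemmas \ref{lem:rado} and \ref{lem:chain}, $f$ is the determinant of a stable system on one step $I_s\setminus I_{s-1}$ of a maximal chain of tight sets. The first step contains $i$, so its determinant involves $y$. The last step contains $j$. Its determinant involves $B_j$, unless the new weight of $j$ is zero, in which case the step is $\{j\}$ and its determinant is constant. So $f$ belongs to one of the other steps, and these lie in $Z_{ij}$.
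\end{proof}

\begin{lemma}\label{lem:pair}
If $U$ is admissible and $|S|\ge2$, there are $i\ne j$ with $Z_{ij}\cap Z_{ji}=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $|S|\ge3$ and that critical sets exist. Modulo $q$ we then have $\mu(I)\equiv-1$ for critical $I$, and $\mu(I)\equiv1$ for cocritical $I$. As $q\ge3$, no set is both. Submodularity and stability give:
\begin{itemize}
\item[($*$)] if two critical sets meet and do not cover $S$, then their union and their intersection are critical.
\end{itemize}
The same holds for cocritical sets.

Let $I$ be minimal among the sets that have at least two elements and are critical or cocritical. Exchanging the two families only exchanges $Z_{ij}$ with $Z_{ji}$, so we may assume that $I$ is critical. Let $i\ne j$ lie in $I$, and let $J\in\mathcal C_{ij}$. If $J\cup I=S$, then $S\setminus J$ is a cocritical proper subset of $I$, so it equals $\{j\}$. Otherwise $J\cap I$ is a critical proper subset of $I$, so it equals $\{i\}$. Hence if $\{i\}$ is not critical for some $i\in I$, then $\mathcal C_{ij}$ has at most one member and $Z_{ij}=\emptyset$.

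Suppose now that every singleton in $I$ is critical, and therefore not cocritical. Then $|I|\equiv1\pmod q$, so $|I|\ge4$. Fix $i\ne j$ in $I$. For $J\in\mathcal C_{ij}$ and $J'\in\mathcal C_{ji}$ we have $J\cap I=\{i\}$ and $J'\cap I=\{j\}$. If $J$ met $J'$, then by ($*$) the set $J''=J\cup J'$ would be critical, with $J''\cap I=\{i,j\}$. If $J''\cup I\ne S$, then $\{i,j\}$ would be critical. If $J''\cup I=S$, then $I\setminus\{i,j\}$ would be cocritical. Both contradict the minimality of $I$. So $J\cap J'=\emptyset$ for all such $J$ and $J'$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recon}]
We use induction on $|S|$. If $|S|=1$, the coefficients of $c_U$ are all the Pl\"ucker coordinates of $U$. The theorem then holds because the Pl\"ucker map is a closed embedding.

Let $|S|\ge2$, choose $i,j$ by Lemma \ref{lem:pair}, and define $G'$ from $X'$. By \eqref{eq:green}, $\det(1+\Delta G')=\det(1+\Delta G)$ for all block diagonal $\Delta=\bigoplus\Delta_l$. The term linear in $\Delta_i$ is $\tr(\Delta_iG_{ii})$. The term bilinear in $\Delta_i$ and $\Delta_j$ is
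\[ \tr(\Delta_iG_{ii})\tr(\Delta_jG_{jj})-\tr(\Delta_iG_{ij}\Delta_jG_{ji}). \]
Therefore
\[ G'_{ii}=G_{ii},\qquad G'_{jj}=G_{jj},\qquad G'_{ij}\otimes G'_{ji}=G_{ij}\otimes G_{ji}. \]
Both $G_{ij}$ and $G_{ji}$ are nonzero. Hence
\[ G'_{ij}=zG_{ij},\qquad G'_{ji}=z^{-1}G_{ji}, \]
where $z$ is a rational function of $B$ if $K=\C$, and $z=1+\epsilon z_1$ with $z_1$ rational in the other case. Corresponding entries of $G$ and $G'$ are homogeneous of the same degree in each row of $B$. So $z$ has degree zero in each row. Also $c_UG'$ has polynomial entries, so $zP_{ij}$ and $z^{-1}P_{ji}$ do too.

We claim that $z$ is constant. If $K=\C$, write $z=f/f'$ in lowest terms. By Lemma \ref{lem:gcd}, $f'$ involves only the $B_l$ with $l\in Z_{ij}$, and $f$ only those with $l\in Z_{ji}$. But $f$ and $f'$ have the same degree in each row, so both are constant. In the other case, the denominator of $z_1$ divides all entries of both $P_{ij}$ and $P_{ji}$, so it is constant. Then $z_1$ is a polynomial of degree zero. This proves the claim.

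Replacing $X'$ by $tX'$ multiplies $G'_{ij}$ by $t_i/t_j$. We may thus assume that $z=1$, so that $G$ and $G'$ agree in all four blocks indexed by $i$ and $j$. Merge $i$ and $j$ into one element, with space $E_i\oplus E_j$ and weight $\mu_i+\mu_j$. The merged system is admissible. Apply \eqref{eq:green} with an arbitrary $\Delta:E_i\oplus E_j\to\C^{\mu_i}\oplus\C^{\mu_j}$. It shows that the determinants of $X'$ and $X$ for the merged system still differ by the factor $\kappa$. The induction hypothesis finishes the proof.
\end{proof}

When $c_U(B)\ne0$, the operator $\Pi(B)=GB$ is the projection of $E$ onto $U$ along $\ker B$. For $\theta\in\End(E)$ we have
\begin{equation}\label{eq:pi}
\det(B(1+\theta)X)=c_U(B)\det(1+\theta\,\Pi(B)).
\end{equation}
Let $\mathcal L\subset\Hom(E/U,U)$ be the span of the differences $\Pi(B)-\Pi(B')$.

\begin{corollary}\label{cor:span}
Let $U$ be admissible.
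\begin{enumerate}
\item If $\tr(\theta\Lambda)=0$ for all $\Lambda\in\mathcal L$, then $\theta-\tau$ preserves $U$ for some $\tau$ that acts by a scalar on each $E_i$.
\item $\mathcal L$ contains every $\Lambda\in\Hom(E/U,U)$ all of whose diagonal blocks $\Lambda_{ii}\in\End(E_i)$ have trace zero.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) the function $\tr(\theta\,\Pi(B))$ is constant. By \eqref{eq:pi}, Theorem \ref{thm:recon} applies to $X'=(1+\epsilon\theta)X$, and it gives (1). Part (2) follows from (1), since the trace pairing between $\Hom(E/U,U)$ and $\Hom(U,E/U)$ is perfect.
\end{proof}

\section{Tangent spaces and matrix identities}

\subsection{Cycles of summands}

Let $x$ be a polystable flag with blocks $S_s$. In each $V_s$ choose a basis adapted to the flag. Each basis vector $v$ has a \emph{level} $h(v)\in\{0,\dots,\ell\}$, defined by the condition that $v\in x_j$ if and only if $j\le h(v)$. Thus $U_x$ is spanned by the vectors $v\otimes w_j$ with $j\le h(v)$.

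Let $\n$ be the space of matrices $\xi$ whose entry $\xi(\beta,\alpha)$, in row $\beta$ and column $\alpha$, vanishes unless $h(\beta)<h(\alpha)$. The map $\xi\mapsto(1+\xi)x$ is a $T_x$-equivariant chart of $F$. Write $\n=\bigoplus\n_{st}$, with $\n_{st}\subset\Hom(V_t,V_s)$. The tangent space of the orbit $Tx$ is a direct sum of subspaces of the $\n_{ss}$. Choose complements $\n'_{ss}$ to these subspaces, and put
\[ \n'=\bigoplus_s\n'_{ss}\oplus\bigoplus_{s\ne t}\n_{st}. \]
By Luna's slice theorem \cite{Luna}, the map $\n'\q T_x\to Y$ is \'etale at the origin. So the cotangent space of $Y$ at $[x]$ is $\m/\m^2$, where $\m$ is the ideal of the origin in $\C[\n']^{T_x}$.

A \emph{labelled set} is a set $\Sigma$ of $m\ge2$ blocks, together with basis vectors $\alpha_s,\beta_s\in V_s$ for each $s\in\Sigma$. A cyclic order $\gamma=(s_1,\dots,s_m)$ of $\Sigma$ is \emph{allowed} if $h(\beta_{s_t})<h(\alpha_{s_{t+1}})$ for all $t$ modulo $m$. For such $\gamma$, and for matrices $A_s\in\End(W)$, put
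\[ \xi_\gamma=\prod_t\xi(\beta_{s_t},\alpha_{s_{t+1}}),\qquad \tr_\gamma(A_s)=\tr(A_{s_1}\cdots A_{s_m}). \]
A monomial is $T_x$-invariant exactly when the corresponding directed graph on the blocks is a union of cycles. Hence $\m/\m^2$ has a basis consisting of coordinates on the $\n'_{ss}$, together with the monomials $\xi_\gamma$ for all labelled sets and all allowed orders.

The projection $\Pi(B)$ is a direct sum of projections $\Pi_s$ of $V_s\otimes W$ onto $U_s$, and these vary independently with $B$. Let $\Pi_s[\alpha,\beta]\in\End(W)$ be the block of $\Pi_s$ from $\beta\otimes W$ to $\alpha\otimes W$. Let $\mathcal A(a,b)$ be the space of $A\in\End(W)$ with trace zero and with $A_{ij}=0$ unless $i\le a$ and $j>b$.

\begin{proposition}\label{prop:criterion}
Let $x$ be polystable.
\begin{enumerate}
\item Suppose that all the $U_s$ are admissible. Suppose also that for every labelled set the functions $\tr_\gamma$, with $\gamma$ allowed, are linearly independent on $\prod_{s\in\Sigma}\mathcal A(h(\alpha_s),h(\beta_s))$. Then $d\phi_1$ is injective at $[x]$.
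\item Suppose that for some labelled set, a nontrivial linear combination of the $\tr_\gamma$, with $\gamma$ allowed, vanishes at $(\Pi_s[\alpha_s,\beta_s])_{s}$ for all $B$. Then $d\phi_1$ is not injective at $[x]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We let $\xi$ act on $E$ as $\xi\otimes1$. By \eqref{eq:span} and \eqref{eq:pi}, the restriction of $R_1$ to $\n'$ is spanned by the functions $\det(1+\xi\,\Pi(B))$. Let $f_B$ be the class of $\det(1+\xi\,\Pi(B))-1$ in $\m/\m^2$. A tangent vector $\zeta\in(\m/\m^2)^*$ is killed by $d\phi_1$ if and only if $\zeta(f_B)$ does not depend on $B$.

Modulo $\m^2$ we may replace $\det(1+\xi\Pi)-1$ by the logarithm
\[ \sum_{m\ge1}\frac{(-1)^{m-1}}{m}\tr\big((\Pi\xi)^m\big). \]
Expand the traces as sums over closed walks on the blocks. A walk that repeats a block contributes to $\m^2$, and each cycle of $m$ distinct blocks occurs $m$ times. Therefore
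\begin{equation}\label{eq:fB}
f_B=\sum_s\tr(\xi_{ss}\Pi_s)+\sum_\gamma(-1)^{m-1}\tr_\gamma(\Pi_s[\alpha_s,\beta_s])\,\xi_\gamma ,
\end{equation}
where the second sum runs over all labelled sets and allowed orders. This proves (2).

For (1), suppose that $\zeta\ne0$ and that $\zeta(f_B)$ is constant. By \eqref{eq:fB} we have $\zeta(f_B)=\sum_\Sigma\Phi_\Sigma$, summed over the nonempty sets of blocks, where $\Phi_\Sigma$ is multilinear in $(\Pi_s)_{s\in\Sigma}$. Choose $\Sigma$ maximal among the sets on which $\zeta$ has a nonzero component. Take a difference in the variable $\Pi_s$ for each $s\in\Sigma$. This removes all the other terms. So $\Phi_\Sigma$ vanishes on $\prod_{s\in\Sigma}\mathcal L_s$, where $\mathcal L_s$ is the space $\mathcal L$ of the system $U_s$.

If $\Sigma=\{s\}$, then Corollary \ref{cor:span}(1) shows that the component of $\zeta$ in $\n'_{ss}$ is tangent to the orbit. So it is zero, a contradiction.

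If $|\Sigma|\ge2$, fix labels on $\Sigma$ and matrices $A_s\in\mathcal A(h(\alpha_s),h(\beta_s))$. Let $e_{\alpha\beta}$ denote the matrix unit sending $\beta$ to $\alpha$. The operator $e_{\alpha_s\beta_s}\otimes A_s$ kills $U_s$ and has image in $U_s$. Its diagonal blocks are multiples of $A_s$, so they have trace zero. By Corollary \ref{cor:span}(2) it lies in $\mathcal L_s$. Evaluating $\Phi_\Sigma$ on these operators gives
\[ \sum_\gamma\zeta(\xi_\gamma)\tr_\gamma(A_s)=0, \]
where $\gamma$ runs over the allowed orders for the chosen labels. By hypothesis every $\zeta(\xi_\gamma)$ is zero. The labels were arbitrary, so this contradicts the choice of $\Sigma$.
\end{proof}

\subsection{Traces on traceless matrices}

Let
\[ s_m(A_1,\dots,A_m)=\sum_\sigma\mathrm{sgn}(\sigma)A_{\sigma(1)}\cdots A_{\sigma(m)}. \]
We use the Amitsur--Levitzki theorem \cite{AL} in the following form. The polynomial $s_{2\ell}$ vanishes on complex $\ell\times\ell$ matrices. No nonzero multilinear polynomial of smaller degree does, and every one of degree $2\ell$ that does is a multiple of $s_{2\ell}$.

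A combination of the cyclic orders of $m$ letters can be written uniquely as $\tr(A_m\,g(A_1,\dots,A_{m-1}))$ with $g$ multilinear. It vanishes on $\mathfrak{gl}_\ell$ if and only if $g$ does. So the $\tr_\gamma$ are independent on $\mathfrak{gl}_\ell$ exactly when $m\le2\ell$. We need the same statement for traceless matrices.

\begin{lemma}\label{lem:sl}
If $\ell\ge3$ and $2\le m\le2\ell$, then the $(m-1)!$ functions $\tr_\gamma$ are linearly independent on $(\mathfrak{sl}_\ell)^m$.
\end{lemma}

\begin{proof}
Substituting $[A_m,A_{m+1}]$ for $A_m$ turns a nontrivial relation of length $m\ge 2$ into one of length $m+1$. So we may assume that $m=2\ell$. Let $f=\sum a_\gamma\tr_\gamma$ be a nontrivial relation.

Taking all the $A_s$ equal to one nonzero real diagonal matrix gives $\sum a_\gamma=0$. Substituting the block matrices $A_s\oplus(-\tr A_s)$, with $A_s\in\mathfrak{gl}_{\ell-1}$, then shows that $f$ vanishes on $\mathfrak{gl}_{\ell-1}$.

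Let $f_s$ be the formal combination of cyclic orders obtained by putting $A_s=1$. If every $f_s$ were zero, then $f$ would be unchanged by adding scalars to its arguments. It would then vanish on $\mathfrak{gl}_\ell$, which is impossible. So we may assume that $f_m\ne0$. Now $f_m$ has length $2\ell-1$ and vanishes on $\mathfrak{gl}_{\ell-1}$. It is therefore a multiple of $\tr(A_{m-1}s_{2\ell-2}(A_1,\dots,A_{m-2}))$. As its length is odd, this is alternating in all of $A_1,\dots,A_{m-1}$. It follows that the antisymmetrization of $f$ in these variables is a nonzero relation. This relation is a multiple of $\tr(A_ms_{2\ell-1}(A_1,\dots,A_{m-1}))$. Hence $s_{2\ell-1}$ takes only scalar values on $\mathfrak{sl}_\ell$.

But evaluate $s_{2\ell-1}$ at
\[ H=e_{11}-e_{22},\quad e_{12},\ e_{23},\ \dots,\ e_{\ell-1,\ell},\ e_{\ell,\ell-1},\ \dots,\ e_{21}. \]
The $(1,1)$ entry comes from the walk $1,2,\dots,\ell,\dots,2,1$, with $H$ inserted at any place. It equals $2H_{11}-2H_{22}=4$. The $(\ell,\ell)$ entry comes in the same way from the walk $\ell,\dots,2,1,2,\dots,\ell$. Since $\ell\ge3$, it equals $H_{11}-2H_{22}=3$. So the value is not scalar.
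\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Separation of points}

\begin{proposition}\label{prop:inj}
Suppose that the stable summands of all polystable flags are admissible. Then $\phi_1$ is injective, and is an embedding on the stable locus.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be polystable with $\phi_1([x])=\phi_1([y])$. By \eqref{eq:span}, $c_{U_x}$ and $c_{U_y}$ are proportional. The irreducible factors of $c_{U_x}$ are the $c_{U_s}$ with $U_s\ne0$, and $c_{U_s}$ involves exactly the $B_i$ with $i\in S_s$. The remaining blocks are the singletons of weight zero. So $x$ and $y$ have the same blocks, and their summands have proportional determinants. Theorem \ref{thm:recon}, applied to each block, gives $y\in Tx$.

A stable flag has no labelled sets, so $d\phi_1$ is injective there by Proposition \ref{prop:criterion}(1). Since $\phi_1$ is proper and injective, it embeds the stable locus.
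\end{proof}

The hypothesis holds in two cases. For a Grassmannian with $\ell\ge3$, all values of $\rho$ are divisible by $\ell$. For a pair $(N\lambda,N\mu)$ with $N\ge2$, all values of $\delta$ are divisible by $N$, so there are no critical sets. This proves Theorem \ref{thm:grass}(1) and Theorem \ref{thm:flag}(1). In both cases it remains to decide when the differential is injective everywhere.

\subsection{Grassmannians}

\begin{proof}[Proof of Theorem \ref{thm:grass}]
Passing to $(N\lambda,N\mu)$ does not change $r$, so for (2) we may assume that $N=1$ and $\ell\ge3$. All levels are $0$ or $\ell$. A labelled set has an allowed order only if every $\alpha_s$ has level $\ell$ and every $\beta_s$ has level $0$, and then all orders are allowed. Moreover $\mathcal A(\ell,0)=\mathfrak{sl}_\ell$.

Each block of a polystable point has weight divisible by $\ell$, so there are at most $r$ blocks. If $r\le2\ell$, then Lemma \ref{lem:sl} and Proposition \ref{prop:criterion}(1) show that $d\phi_1$ is injective everywhere. Hence $M$ is very ample.

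Suppose that $r>2\ell$. Take a partition into $r$ sets $S_s$ as in the theorem. In each $V_s$ take a general subspace of dimension $d_s=\mu(S_s)/\ell$, and note that $0<d_s<|S_s|$. For $I\subset S_s$ we have $\delta(I)=\ell\min(d_s,|I|)-\mu(I)\ge0$. A tight set has weight divisible by $\ell$, so by the maximality of $r$ these summands are stable. Each has basis vectors of both levels. Label $m=2\ell+1$ of the blocks so that all orders are allowed. The combination $\tr(A_ms_{2\ell}(A_1,\dots,A_{2\ell}))$ vanishes on all of $\End(W)^m$. By Proposition \ref{prop:criterion}(2), $M$ is not very ample.

Finally let $\ell=2$, so that $n=2k$, all $\mu_i=1$ and $r=k$. If $k\le2$, then $Y$ is a point or $\CP^1$, and $M$ is very ample. The space $R_1$ is spanned by the products of two complementary Pl\"ucker coordinates. Up to one common sign, these are unchanged by the involution $x\mapsto x^\perp$. This is the classical association involution, and it acts nontrivially on $Y$ when $k\ge3$ \cite[Chapter III]{DO}. So $\phi_1$ is not injective for $k\ge3$.
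\end{proof}

\subsection{General flags}

\begin{proof}[Proof of Theorem \ref{thm:flag}(2)]
We apply Proposition \ref{prop:criterion}(1) to $(N\lambda,N\mu)$, where $N\ge2$. Now $W$ has dimension $N\ell$ and all levels are multiples of $N$. We say that an index $i$ with $(p-1)N<i\le pN$ has \emph{color} $p$. Fix a polystable flag, a labelled set and an allowed order $\gamma$. Number the blocks so that $\gamma=(1,\dots,m)$, and write $h(\alpha_t)=Na_t$ and $h(\beta_t)=Nb_t$. It suffices to find $A_t\in\mathcal A(Na_t,Nb_t)$ such that $\gamma$ is the only cyclic order with nonzero trace.

\smallskip
\emph{Step 1: choosing colors.} For each position $t$ modulo $m$, choose a color $p_t$ in the nonempty set
\[ J_t=\{p\mid b_t<p\le a_{t+1}\}. \]
Let $m_p$ be the number of positions of color $p$. Make the choice so that $\sum m_p^2$ is minimal.

If the block $t$ is a singleton, then $a_t=b_t$, so $p_{t-1}<p_t$. Between two cyclically consecutive positions of the same color there must therefore be a block with at least two elements. Counting elements of blocks gives
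\begin{equation}\label{eq:cost}
\sum_pm_p+\max_pm_p\le n .
\end{equation}
We claim that also
\begin{equation}\label{eq:third}
\max_pm_p\le(n+1)/3 .
\end{equation}
Let $m_p$ be maximal. Suppose that some position $t$ of color $p$ has another color $p'\in J_t$. By minimality $m_{p'}\ge m_p-1$, and \eqref{eq:third} follows from \eqref{eq:cost}.

Otherwise $J_t=\{p\}$ at all positions of color $p$. It is then enough to show that the blocks between two consecutive such positions have at least three elements in total. This is clear if there are two or more blocks. If there is just one block $t$, then $a_t=p$ and $b_t=p-1$, so it has two levels that differ by exactly $N$. It is not a singleton. Nor does it have two elements: if a stable block $\{i,j\}$ has levels $h\ge h'$, then $N\mu_i<h$, $N\mu_j<h$ and $N\mu_i+N\mu_j=h+h'$, which forces $h-h'\ge2N$. This proves \eqref{eq:third}.

\smallskip
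\emph{Step 2: the bound $n/3$.} If $N\ge n/3$, then $m_p\le N$ for all $p$ by \eqref{eq:third}. So there are distinct indices $i_t$ of color $p_t$. The matrix units $A_t=e_{i_{t-1}i_t}$ lie in $\mathcal A(Na_t,Nb_t)$, and only $\gamma$ has nonzero trace on them. The same choice works for every $N\ge2$ if $m=2$, so from now on $m\ge3$.

\smallskip
\emph{Step 3: using an index twice.} Suppose that some disjoint pairs of positions of equal color are matched, and that no two pairs cross when drawn as chords of a circle. Suppose also that each color $p$ has at least $m_p-N+1$ pairs. Then we can choose indices $i_t$ of color $p_t$ that coincide exactly at matched positions, leaving an unused index $z_p$ of each color $p$. Put $A_t=e_{i_{t-1}i_t}$ if $i_{t-1}\ne i_t$. If $i_{t-1}=i_t$, put $A_t=e_{i_ti_t}-e_{zz}$ with $z=z_{p_t}$. In both cases $A_t\in\mathcal A(Na_t,Nb_t)$.

Since $m\ge3$, some $A_t$ is of the first kind, and so the terms $e_{zz}$ contribute to no trace. The orders with nonzero trace are thus the Eulerian circuits of the graph with edges $i_{t-1}\to i_t$. There is only one such circuit. Indeed, an innermost matched pair $t<t'$ bounds a closed subwalk whose interior vertices meet no other edge. Every circuit must traverse this subwalk right after the edge $t$ and right before the edge $t'+1$. Delete the subwalk and use induction.

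\smallskip
\emph{Step 4: finding the pairs.} We construct a noncrossing matching with at least $m_p-n/6-O(1)$ pairs of each color $p$, where the error terms are bounded by absolute constants. By Step 3 this completes the proof.

First, a word in two letters has a noncrossing matching of equal letters that leaves at most two letters unmatched. To see this, match and delete adjacent equal letters until the word alternates. Drop an end letter if the length is even. What remains is a palindrome, which we match by reflection.

Call a color \emph{heavy} if $m_p>n/6$. The other colors need no pairs. Suppose there are $u\ge1$ heavy colors, and let $\bar m$ be the mean of their $m_p$. By \eqref{eq:cost} we have $(u+1)\bar m\le n$, so $u\le4$. For heavy $p$ put
\[ y_p=\min\Big(1,\ 2-\frac{n}{3m_p}\Big). \]
By the convexity of $1/m_p$,
\[ \sum_py_p\le2u-\frac{un}{3\bar m}\le\frac{u(5-u)}{3}\le2 . \]
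So $(y_p)$ is a convex combination, with coefficients $\theta_Q$, of the indicator vectors of sets $Q$ of at most two heavy colors.

We use the theorem of Stromquist and Woodall \cite{SW}: given $u$ nonatomic probability measures on an interval and $\theta\in[0,1]$, some union of at most $u$ subintervals has measure $\theta$ for each of them. Spread the position $t$ over $[t-1,t]$, so that each heavy color defines such a measure on $[0,m]$. Apply the theorem once for each $Q$, each time to what remains, and round the endpoints to integers. This cuts the positions into $O(1)$ intervals, each marked with a set $Q$. For every heavy $p$, the intervals marked $Q$ contain $\theta_Qm_p+O(1)$ positions of color $p$.

Within each interval marked $Q$, match the positions whose colors lie in $Q$ as above. The resulting matching is noncrossing. It has $y_pm_p/2-O(1)$ pairs of color $p$, and by \eqref{eq:third}
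\[ m_p-y_pm_p/2=\max(m_p/2,\ n/6)\le(n+1)/6 . \qedhere \]
\end{proof}

\subsection{Failure of very ampleness below $n/6$}

\begin{proof}[Proof of Theorem \ref{thm:flag}(3)]
Here $\lambda=(2^u,1^{n-2u},0^u)$, and the hypothesis on $N$ says that $2N+1\le u$. Let $x$ be the direct sum of $u$ copies of the flag $x_1=x_2=\C\cdot(1,1)$ in $\C^2$, and $n-2u$ copies of the flag $x_1=\C$, $x_2=0$ in $\C$. This flag is polystable. For $(N\lambda,N\mu)$, each block with two elements has levels $2N$ and $0$, and each singleton has level $N$.

Since $n-2u\ge u$, we can form $m=2N+1$ disjoint couples, each made of a singleton and a block with two elements. In the latter, take $\alpha$ of level $2N$ and $\beta$ of level $0$. Every cyclic order of the couples, with the singleton first in each couple, is an allowed order of the $2m$ blocks.

Let $A_t$ be the product of the two matrices $\Pi_s[\alpha_s,\beta_s]$ of the couple $t$. The factor of the singleton is a projection onto $W'=\langle w_1,\dots,w_N\rangle$, so $A_t$ has image in $W'$. The trace of a product of the $A_t$ can therefore be computed from their restrictions to $W'$, which are $N\times N$ matrices. Hence $\tr(A_ms_{2N}(A_1,\dots,A_{2N}))=0$ for all $B$, and Proposition \ref{prop:criterion}(2) applies.
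\end{proof}

\section{Generators and projective normality}

Kempe's theorem holds in all dimensions up to normalization.

\begin{corollary}
In the setting of Theorem \ref{thm:grass}, if $\ell\ge3$ then $R$ is the normalization of its subring generated by $R_1$.
\end{corollary}

\begin{proof}
The ring $R$ is normal, and it is finite over the subring because $M$ is globally generated. The map $\phi_1$ is birational onto its image, so the two rings have the same field of fractions.
\end{proof}

The generators themselves can have large degree.

\begin{corollary}
In the setting of Theorem \ref{thm:grass}, every homogeneous generating set of $R$ contains an element of degree at least $r/2\ell$. For the weights of Theorem \ref{thm:flag}(3), it contains one of degree greater than $(n-3)/6$.
\end{corollary}

\begin{proof}
The affine sets $\{f\ne0\}$, with $f\in R_1$, cover $Y$. If $R$ is generated in degrees at most $N$, then the coordinate ring of such a set is generated by $R_N/f^N$. So $M^{\otimes N}$ is very ample, and the two theorems apply.
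\end{proof}

For $2k$ points of weight one in $\CP^{k-1}$ the bound is $k/4$. For $k\ge9$ the bundle $M^{\otimes2}$, which is the descent of $\mathcal O(4)$, is not very ample. In particular its section ring is not generated in degree one, which answers the question in \cite{NS} for these $k$.

Finally, the threshold for very ampleness is not the threshold for generation in degree one.

\begin{proposition}
Take $n=k\ell$ points of weight one in $\CP^{k-1}$, with $k+3\le2\ell<2k$. Then $M$ is very ample, but $R_2\ne R_1\cdot R_1$.
\end{proposition}

\begin{proof}
Very ampleness follows from Theorem \ref{thm:grass}. Put $V=\C^k$ and $n_1=\binom{k+1}2$. By the Gel'fand--MacPherson correspondence, $R_N$ is the space of $\SL(V)$-invariants of degree $N$ in each of $n$ vectors of $V$. Let $D$ be the determinant of the squares of the first $n_1$ vectors in $\mathrm{Sym}^2V$. It is alternating in these vectors, and has weight $\det^{k+1}$. The other $k(2\ell-k-1)/2\ge k$ vectors have a nonzero invariant $D'$ of degree two in each, by Lemma \ref{lem:rado}. So $DD'\in R_2$.

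Suppose that $DD'\in R_1\cdot R_1$. Specialize the last $n-n_1$ vectors so that $D'\ne0$. An element of $R_1$ then becomes an element of $(V^*)^{\otimes n_1}$. It lies in the sum of the Schur--Weyl components $S_\sigma V^*\otimes[\sigma]$ with $\sigma_1\le\ell$. Multiplication is equivariant for $\GL(V)$ and for the symmetric group. So there are two such partitions $\sigma$ and $\tau$ for which $[\sigma]\otimes[\tau]$ contains the sign representation and $S_\sigma V\otimes S_\tau V$ contains $\det^{k+1}$. The first condition says that $\tau$ is the transpose of $\sigma$. Since $\tau_1\le\ell<k$, this gives $\sigma_k=0$. The second condition gives $\sigma_k+\tau_1=k+1$. Then $\tau_1=k+1>\ell$, a contradiction.
\end{proof}

The smallest such example is the moduli space of $20$ points in $\CP^4$.

\end{document}
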